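\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Higher differentials in $RO(G)$-graded cohomology]
{On higher differentials in the $RO(G)$-graded cohomology of a point
for $G=(\Z/2)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
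For $G=(\Z/2)^n$, we describe the whole $RO(G)$-graded coefficient ring of
ordinary mod $2$ cohomology by an explicit differential algebra, and relate it
by a spectral sequence of rings to the cohomology of line bundles on a matroid
Schubert variety. The spectral sequence is isomorphic to one which Holler and
Kriz asserted to collapse for every $n$. We prove that it collapses for
$n\leq 3$, that it does not for $n\geq 8$, and that it has arbitrarily long
differentials as $n$ grows.
\end{abstract}

\maketitle

\section{Introduction}

Bredon cohomology \cite{bredon} with coefficients in a Mackey functor can be
graded by the real representation ring \cite{lmm}. The price of this grading is
that even the cohomology of a point becomes hard to determine. For $G=\Z/2$ and
constant coefficients $\Z/2$ the ring is classical (see \cite{huk}), and it has
a polynomial part and a square zero part. For larger groups, the difficulty lies
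mostly in the degrees where irreducible representations occur with both signs.

\vspace{3mm}

The groups $G=(\Z/2)^n$ were first treated by Holler and Kriz \cite{hk}. They
found the ring of geometric fixed points and the homology of actual
representation spheres. For a general virtual representation, they constructed
a spectral sequence by isotropy separation. Their Theorem 7 asserts that it
collapses to $E^2$, so that the coefficients would be, additively, the homology
of its $E^1$-term. The multiplication in those degrees was left open.

\vspace{3mm}

Later work has concerned either actual representations or small rank. Hausmann
and Schwede \cite{hs} gave a minimal presentation of the part of the ring graded
by actual representations. Balmer and Gallauer \cite{bg} used that part to
describe the tensor triangular spectrum of permutation modules as a graded
scheme, and G\'omez and Miller \cite{gm} extended this description to all finite
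groups. The case $n=2$ was studied in detail by Ellis-Bloor \cite{eb} and by
Deng and Voineagu \cite{dv}. Ghosh and Kumar \cite{gk} considered $(\Z/p)^2$,
and Hogle, May and Zou \cite{hmz} proved that the full ring is self-injective for
finite subgroups of $SO(3)$. For general $n$ and mixed signs, we know of no
result after the collapse theorem of \cite{hk}.

\vspace{3mm}

In this paper we treat the full ring, for every $n$. We obtain it as the
cohomology of an explicit differential algebra (Theorem \ref{tring}). A
filtration of this algebra gives a spectral sequence of rings, starting from the
cohomology of all line bundles on a projective variety $Y$ of dimension $n$
(Theorem \ref{tss}). From the second page on, it is isomorphic to the spectral
sequence of Holler and Kriz (Theorem \ref{tcomp}).

\vspace{3mm}

One would now like to conclude that the coefficient ring \emph{is} the ring of
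cohomology of line bundles on $Y$. This is false, even additively, and so is
Theorem 7 of \cite{hk}. We exhibit a nonzero $d_2$ for every $n\geq 8$
(Theorem \ref{teight}). Moreover, the statement cannot be repaired by going to a
later page: the differentials have unbounded length as $n$ grows
(Theorem \ref{tlong}). On the other hand, we prove collapse in all degrees for
$n\leq 3$, and for every $n$ in the degrees whose characters form a cographic
matroid (Theorem \ref{tcollapse}). We do not decide the cases $4\leq n\leq 7$.
The results of \cite{hk} on geometric fixed points and on actual representations
are not affected.

\vspace{3mm}

The method is to choose a virtual representation whose character is constant on
a subset $Z\subseteq G$ and zero elsewhere. In a range of degrees, the spectral
sequence then becomes that of the homotopy colimit of the spaces $B(G/A)$, over
the subgroups $A$ contained in $Z$. Its differentials detect the impossibility of
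gluing central extensions of these subgroups. For $n=8$, this comes down to a
parity count in the Fano plane, similar in spirit to the sign arguments of
Mermin \cite{mermin}. We also use several earlier ideas. The variety $Y$ is the
one studied by Ardila and Boocher \cite{ab}. Covering the problem by
localizations at Euler and Thom classes goes back to \cite{bg}. Our algebra is
built from a cochain form of the Tate square of Greenlees and May \cite{tate}.

\vspace{3mm}

Section \ref{s2} fixes notation. Section \ref{s3} constructs the algebra and its
spectral sequence, and Section \ref{s4} compares this with isotropy separation.
Section \ref{s5} proves the collapse results. Section \ref{s6} produces long
differentials, and Section \ref{s7} works out the example with $n=8$.

\section{Conventions and notation}\label{s2}

We write $\F=\Z/2$ for the field, over which all cohomology is taken. The group
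$G=\F^n$ is written additively, $G^*$ is its dual, and
$G^\circ=G^*\smallsetminus\{0\}$. An element $m\in\Z^{G^\circ}$ is identified
with the virtual representation $\sum m_\lambda[\lambda]$. For a subgroup
$A\subseteq G$, let $A^\perp\subseteq G^*$ be its annihilator, and put
$$\mu_A=\mu_A(m)=\sum_{\lambda\notin A^\perp}m_\lambda,\qquad |m|=\mu_G.$$
The coefficient ring of the Eilenberg--Mac\,Lane $G$-spectrum $H\Z/2$ of the
constant Mackey functor is the sum of the groups
$$\cH^q(m)=\pi^G_{|m|-q}(S^m\wedge H\Z/2),\qquad q\in\Z,\ m\in\Z^{G^\circ}.$$
We use the symmetric monoidal equivalence between $H\Z/2$-modules and the
derived category of permutation $\F G$-modules \cite{fuhrmann}. It takes a finite
$G$-CW complex to its cellular chains, and maps between bounded complexes of
finitely generated permutation modules are chain homotopy classes.

Smash together $S^m\wedge H\Z/2$ and the cofibration sequences
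\begin{equation}\label{eiso}
S(\infty\lambda)_+\to S^0\to S^{\infty\lambda},\qquad \lambda\in G^\circ.
\end{equation}
This decomposes $S^m\wedge H\Z/2$ into pieces indexed by the set $I$ of those
$\lambda$ for which the first term is used. The piece is trivial unless
$I=A^\perp\smallsetminus\{0\}$ for a subgroup $A$. Filtering by the rank of the
span of $I$ gives the spectral sequence of \cite[Section 5]{hk}, in which $A$ has
filtration degree $\rank(A)-n$. We call it the \emph{isotropy spectral sequence}.

Let $V$ be the spectrum of $\Sym(G^*)$. The functions $\lambda\in G^\circ$ embed
$V$ in $(\mathbb{P}^1)^{G^\circ}$, and we let $Y$ be the reduced closure. Let
$(a_\lambda:t_\lambda)$ be homogeneous coordinates, with
$\lambda=a_\lambda/t_\lambda$, and let $\cO(m)$ be the restriction to $Y$ of the
line bundle of multidegree $m$. Dividing by $t^m=\prod t_\lambda^{m_\lambda}$, we
regard its sections as rational functions on $V$. Their degree of homogeneity is
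called the \emph{weight}. It gives a grading $H^i(Y,\cO(m))_w$.

For $\phi:G^\circ\to\{+,-,\pm\}$, let $Y_\phi$ be the affine open set on which
$t_\lambda$, $a_\lambda$ or both are invertible, according as $\phi(\lambda)$ is
$+$, $-$ or $\pm$. Then $H^0(Y_\phi,\cO(m))$ is spanned by the products
$\prod\lambda^{j_\lambda}$ with
\begin{equation}\label{echart}
j_\lambda\geq 0\ \text{ if }\phi(\lambda)=+,\qquad
j_\lambda\leq m_\lambda\ \text{ if }\phi(\lambda)=-.
\end{equation}
For $K=\Ker\lambda$, the closure $Y_K\subset Y$ of the hyperplane $\lambda=0$ is
the analogue of $Y$ for the group $K$. The restriction of $\cO(m)$ to it is the
line bundle belonging to $m|_K$, with trivial summands omitted.

\section{The algebra calculating the $RO(G)$-graded ring}\label{s3}

Let $\Fun(\Z/2)=\F[z]/(z^2+z)$, with the action $z\mapsto z+1$ of $\Z/2$. Put
$$T=\bigoplus_{j\in\Z}\Fun(\Z/2)\,\tau^j,\qquad \tau z=(z+1)\tau,\qquad
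dz=\tau,\quad d\tau=0,$$
where $z$ has degree $0$, and $\tau$ has degree $1$ and is invariant. This is a
differential algebra with $\Z/2$-action. It has the subcomplexes
$$T^+=\bigoplus_{j\geq 0}\Fun(\Z/2)\,\tau^j,\qquad
T_l=\F\tau^l\oplus\bigoplus_{j<l}\Fun(\Z/2)\,\tau^j\quad(l\in\Z),$$
and $T_lT_{l'}\subseteq T_{l+l'}$. With $\epsilon$ of degree $1$, define
$P(l)=T^+\oplus T_l\oplus T\epsilon$ and
\begin{align*}
d(\beta,\gamma,\delta\epsilon)&=(d\beta,\ d\gamma,\ (\beta+\gamma+d\delta)\epsilon),\\
(\beta,\gamma,\delta\epsilon)(\beta',\gamma',\delta'\epsilon)
&=(\beta\beta',\ \gamma\gamma',\ (\beta\delta'+\delta\gamma')\epsilon).
\end{align*}
This makes $\bigoplus_l P(l)$ a differential algebra. Finally, let $G$ act on the
factor indexed by $\lambda$ through $\lambda:G\to\Z/2$, and put
$$\cP(m)=\bigotimes_{\lambda\in G^\circ}P(m_\lambda),\qquad
\cA(m)=\cP(m)^G,\qquad \cA=\bigoplus_m\cA(m).$$

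\begin{theorem}\label{tring}
There are isomorphisms $H^q(\cA(m))\cong\cH^q(m)$, for all $q$ and $m$, which
together form an isomorphism of rings.
\end{theorem}

\begin{proof}
Let $\sigma$ be the sign representation. For $l\geq 0$, the complex $T^+\cap T_l$
is the reduced cellular chain complex of $S^{l\sigma}$, with the top cells in
degree $0$. The sequence
$$0\to T^+\cap T_l\to T^+\oplus T_l\to T\to 0$$
is equivariantly split in each degree. Hence the diagonal
\begin{equation}\label{ediag}
T^+\cap T_l\to P(l)\qquad(l\geq 0)
\end{equation}
is an equivariant homotopy equivalence. For $l<0$, cancel $T^+$, and the part of
$T_l$ in degrees $<l$, against their copies in $T\epsilon$. What remains is
$$\F\to\Fun(\Z/2)\to\dots\to\Fun(\Z/2)$$
in degrees $l,\dots,0$, which is the dual of $T^+\cap T_{-l}$. Thus $P(l)$
represents $S^{l\sigma-l}\wedge H\Z/2$ for every $l$. Taking tensor products and
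invariants gives the additive statement.

The object $P(l+l')$ is invertible, so its endomorphism ring in the homotopy
category is $\F$. There is therefore only one nonzero homotopy class
$P(l)\otimes P(l')\to P(l+l')$, namely the equivalence which defines the product
in $\cH$. Since $T_l$ and $T$ are acyclic, the projection $P(l)\to T^+$ is a
quasi-isomorphism, and $H^*(T^+)=\F$. So our product is nonzero on cohomology,
and it represents this class.
\end{proof}

Give $z^e\tau^j$ ($e=0,1$) the weight $e+j$, and give $\epsilon$ the weight $0$.
The differential preserves weight. The product and the action of $G$ preserve
only the increasing filtration $W$ by weight. We give $\cA$ the induced
filtration, which is finite in each degree of each $\cA(m)$.

The equivalence \eqref{ediag} and the homotopies belonging to it preserve weight.
In particular, factors $P(0)$ may be replaced by $\F$. Thus if $m$ is pulled back
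from a quotient of $G$, the filtered complex $\cA(m)$ is equivalent to the one for
that quotient.

\begin{theorem}\label{tss}
The filtration $W$ gives a spectral sequence of rings
\begin{equation}\label{ess}
E_2^{i,w}=H^i(Y,\cO(m))_w\Rightarrow\cH^{i+w}(m),\qquad
d_r:E_r^{i,w}\to E_r^{i+r,w-r+1}.
\end{equation}
In particular, the nilradical $\mathfrak n$ of $\cH$ satisfies
$\mathfrak n^{n+1}=0$, and $\cH/\mathfrak n$ is a domain.
\end{theorem}

We first describe $\gr\cA$. The complex $\cP(m)$ is the total complex of the
diagram of tensor products in which the factor indexed by $\lambda$ is $T^+$,
$T_{m_\lambda}$ or $T$, according as $\phi(\lambda)$ is $+$, $-$ or $\pm$. An
element of such a product is a sum $\sum f_j\tau^j$ over exponents
\eqref{echart}. Here $f_j$ is a function of the $z_\lambda$ with $\lambda\in J(j)$,
where $J(j)$ omits exactly those $\lambda$ for which $\phi(\lambda)=-$ and
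$j_\lambda=m_\lambda$. The group $G$ acts by translations. The invariant functions
of the variables indexed by $J$ are the polynomials in the linear forms
$$N(J)=\Big\{\sum_{\lambda\in J}c_\lambda z_\lambda\ \Big|\
\sum c_\lambda\lambda=0\in G^*\Big\}.$$
A linear change of variables shows that their associated graded algebra is the
exterior algebra $\Lambda N(J)$. Hence $\gr\cA(m)$ is the total complex of the
diagram of Koszul complexes
$$\cK_\phi(m)=\bigoplus_j\Lambda N(J(j))\,\tau^j,\qquad
d=\sum_\lambda\tau_\lambda\,\partial/\partial z_\lambda.$$
The substitution $z_\lambda\mapsto 0$, $\tau_\lambda\mapsto\lambda$ defines a chain
map $\rho:\cK_\phi(m)\to H^0(Y_\phi,\cO(m))$.

\begin{lemma}\label{lkoszul}
The map $\rho$ is a quasi-isomorphism. For $K=\Ker\lambda$, there is an exact
sequence
\begin{equation}\label{erestr}
0\to\cO(m-[\lambda])\xrightarrow{\ a_\lambda\ }\cO(m)\to\cO(m)|_{Y_K}\to 0.
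\end{equation}
\end{lemma}

\begin{proof}
We use the induction of \cite[Theorem 5]{hk} and \cite{hs}. For $m\geq 0$, put
$$\cK(m)=\bigoplus_{0\leq j\leq m}
\Lambda N(\{\lambda\mid j_\lambda<m_\lambda\})\,\tau^j,$$
and let $R(m)\subseteq\Sym(G^*)$ be the span of the products
$\prod\lambda^{j_\lambda}$ with $0\leq j\leq m$. We claim that the cohomology of
$\cK(m)$ lies in exterior degree $0$ and is mapped by $\rho$ isomorphically onto
$R(m)$. We prove this by induction on $\sum m_\lambda$, for any finite list of
characters, allowing repetitions and zeros.

If every $\lambda$ with $m_\lambda>0$ is zero, then $\cK(m)$ is a tensor product of
complexes $T^+\cap T_l$, and its cohomology is $\F$. Otherwise choose
$\lambda\neq 0$ with $m_\lambda>0$. The terms with $j_\lambda>0$ form the subcomplex
$\tau_\lambda\cK(m-[\lambda])$. In the quotient, $\lambda$ always belongs to $J$.
Forgetting the coefficient of $z_\lambda$ identifies $N(J)$ with the space of
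relations among the restrictions of the other characters to $K$. So the quotient
is the complex $\cK$ of the restricted list. The map $\rho$ takes this short exact
sequence of complexes to
$$0\to\Sym(G^*)\xrightarrow{\ \lambda\ }\Sym(G^*)\to\Sym(K^*)\to 0.$$
The claim follows. We also obtain an exact sequence
$0\to R(m-[\lambda])\to R(m)\to R_K(m)\to 0$, where $R_K$ belongs to the
restricted list.

The sum of the $R(m)$ is the multihomogeneous coordinate ring of $Y$, so this
proves \eqref{erestr}. Finally, $\cK_\phi(m)$ is an increasing union of complexes
$\tau^{-e}\cK(m')$ with $e,m'\geq 0$, and $H^0(Y_\phi,\cO(m))$ is the union of the
corresponding spaces $\prod\lambda^{-e_\lambda}\cdot R(m')$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{tss}:}
By Lemma \ref{lkoszul}, $\rho$ is a multiplicative quasi-isomorphism from $\gr\cA$
to the \v Cech algebra of the sheaves $\cO(m)$, formed from the standard coverings
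of the factors $\mathbb{P}^1$. This gives \eqref{ess}, when the first page of the
filtered complex is numbered $E_2$. The elements of positive filtration $i$ form
an ideal whose $(n+1)$-st power is zero, since $\dim Y=n$. The quotient embeds in
the domain $\bigoplus_m H^0(Y,\cO(m))$. \qed

\vspace{3mm}

For $m\geq 0$, \eqref{ediag} and the proof of Lemma \ref{lkoszul} show that
\begin{equation}\label{epos}
H^0(Y,\cO(m))=R(m),\qquad H^i(Y,\cO(m))=0\quad(i>0).
\end{equation}
This recovers the calculation of \cite{hk,hs} for actual representations. It also
shows that $a_\lambda$ and $t_\lambda$ are permanent cycles.

\section{The comparison with isotropy separation}\label{s4}

\begin{theorem}\label{tcomp}
From the second page on, the isotropy spectral sequence of $S^m\wedge H\Z/2$ is
isomorphic to \eqref{ess}. Filtration degree $-i$ of its $E^2$-term corresponds
to $H^i(Y,\cO(m))$.
\end{theorem}

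\begin{lemma}\label{ldec}
Let $C$ be a complex with a finite decreasing filtration $F$ and an increasing
filtration $W$ which is finite in each degree. Suppose that $\gr^W_w\gr_F^sC$ has
cohomology only in degree $w+s$. Then the spectral sequence of $W$, numbered as
in \eqref{ess}, is that of $F$ from $E_2$ on.
\end{lemma}

\begin{proof}
For a subcomplex $C'\subseteq C$, let $D_wC'$ consist in degree $q$ of the
$x\in F^{q-w}C'$ with $dx\in F^{q+1-w}C'$. The filtration $D$ of $C$ is the
d\'ecalage of $F$, whose spectral sequence is that of $F$ with the first page
omitted \cite[1.3.4]{deligne}. Also, $\gr_F^sD_wC'$ is the canonical truncation
of $\gr_F^sC'$ to degrees $\leq w+s$.

By hypothesis, $W_w\gr^s_FC$ has cohomology only in degrees $\leq w+s$, and the
quotient of $\gr_F^sC$ by it has cohomology only in degrees $>w+s$. Hence both
inclusions
$$W_wC\leftarrow D_w(W_wC)\to D_wC$$
are quasi-isomorphisms on each $\gr_F^s$, and so are quasi-isomorphisms. They are
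compatible with increasing $w$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{tcomp}:}
The subcomplex $T^+\oplus T\epsilon$ of $P(l)$ is equivalent to a bounded above
complex of free $\F[\Z/2]$-modules, namely a shift of $T/T^+$. The quotient $T_l$
is acyclic and bounded above. So these two complexes represent the outer terms of
\eqref{eiso}, smashed with $S^{l\sigma-l}\wedge H\Z/2$. Decompose $\cA(m)$, as a
vector space, according to the set $I$ of factors in which $T^+\oplus T\epsilon$
is used. Let $F^s$ be the sum of the pieces for which the span of $I$ has rank
$\geq s$. The spectral sequence of $F$ is the isotropy spectral sequence.

Let $\phi$ be $+$ on $I$ and $-$ elsewhere. By Lemma \ref{lkoszul}, $\gr^W$ of the
piece indexed by $I$ computes the local cohomology
\begin{equation}\label{eloc}
H^*_{(I)}\big(H^0(Y_\phi,\cO(m))\big)
\end{equation}
at the ideal generated by the functions $\lambda\in I$. If the span of $I$ contains
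a nonzero character outside $I$, that character is a unit on $Y_\phi$, and
\eqref{eloc} vanishes.

Otherwise the ideal is generated by a basis $\lambda_1,\dots,\lambda_s$ of the
span. This is a regular sequence. Indeed, $Y_\phi$ is integral, and by
\eqref{erestr} the zero scheme of $\lambda_1$ is open in the integral variety
$Y_{\Ker\lambda_1}$, where we may repeat the argument. So \eqref{eloc} is
concentrated in degree $s$, and its part of weight $w$ has degree $w+s$ in
$\cA(m)$. Lemma \ref{ldec} now applies. \qed

\section{The cases of collapse}\label{s5}

A subset $J\subseteq G^\circ$ is \emph{cographic} if it is the edge set of a graph
whose space of mod $2$ cycles is the image of $G\to\F^J$.

\begin{theorem}\label{tcollapse}
The spectral sequence \eqref{ess} collapses to $E_2$, so that
$$\cH^q(m)\cong\bigoplus_iH^i(Y,\cO(m))_{q-i},$$
in each of the following cases.

1. $n\leq 3$ and $m$ is arbitrary. Thus for $n\leq 3$, the associated graded ring
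of $\cH$ is $\bigoplus_{i,m}H^i(Y,\cO(m))$.

2. $n$ is arbitrary and $\{\lambda\mid m_\lambda\neq 0\}$ is cographic.
\end{theorem}

We need a stratification of $Y$. At any point of $Y$, the characters with
$t_\lambda\neq 0$ form, together with $0$, a subspace $A^\perp$. This follows from
the equation
$$t_\lambda t_{\lambda'}a_{\lambda+\lambda'}
=(a_\lambda t_{\lambda'}+a_{\lambda'}t_\lambda)\,t_{\lambda+\lambda'}.$$
Let $V_A$ be the locally closed set of points belonging to the subgroup $A$. Let
$U_A=\bigcup_{A'\subseteq A}V_{A'}$ be the open set where $t_\lambda\neq 0$ for all
nonzero $\lambda\in A^\perp$.

\begin{lemma}\label{lvan}
(a) $H^0(Y,\cO(m))_w=0$ unless $0\leq w\leq|m|$.

(b) $H^1(Y,\cO(m))_w=0$ if $w\geq\mu_K$ for every subgroup $K$ of index $2$.

(c) The cohomology of $\cO(m)$ with supports in $V_A$ vanishes in weights
$w<\mu_A$.

(d) If $w<\mu_A$ for every $A$ of rank $\geq 2$, then $H^i(Y,\cO(m))_w=0$ for
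$i\geq 2$.

(e) If $m|_A$ is a multiple of the trivial representation, then $t^m$ trivializes
$\cO(m)$ on $U_A$, and $H^*(U_A,\cO(m))$ is $\Sym(A^\perp)$, concentrated in
degree $0$.
\end{lemma}

\begin{proof}
For (a), restrict to the two charts on which $\phi$ is constantly $+$ or
constantly $-$.

For (b), the proof of Theorem \ref{tcomp} shows that $H^1(Y,\cO(m))$ is a
subquotient of the sum of the groups \eqref{eloc} with $I=\{\lambda\}$. Such a
group is spanned by products with $j_\lambda<0$ and $j_{\lambda'}\leq m_{\lambda'}$
for $\lambda'\neq\lambda$. These have weight $<\mu_{\Ker\lambda}$.

For (c), let $\phi$ be $+$ on $A^\perp$ and $-$ elsewhere. Then $V_A$ is the zero
set in $Y_\phi$ of the functions $1/\lambda$, $\lambda\notin A^\perp$. So the
cohomology with supports is computed by the cube of complexes $\cK_{\phi'}(m)$,
where $\phi'$ is obtained by changing some of the signs $-$ to $\pm$. Filter it by
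$\sum j_\lambda$; in each weight this filtration is finite. The associated graded
complex splits according to $j$. If $j_\lambda<m_\lambda$ for some
$\lambda\notin A^\perp$, the maps in the direction $\lambda$ are isomorphisms, and
the summand is acyclic. All other summands have weight at least
$\sum j_\lambda\geq\mu_A$.

For (d), note that $V_0=V$ is affine and open. If $A$ has rank $1$, then $V_A$ is
the zero set in the above affine chart of a single function $1/\lambda$. So these
strata have no cohomology with supports in degrees $\geq 2$. The other strata
contribute nothing in weight $w$, by (c).

For (e), $t_\lambda$ trivializes $\cO([\lambda])$ on $U_A$ if $\lambda\in A^\perp$.
Suppose that $\lambda,\lambda'\notin A^\perp$ agree on $A$. The two maps
$U_A\to\mathbb{P}^1$ then differ by translation by the regular function
$\lambda+\lambda'$, so $t_\lambda/t_{\lambda'}$ trivializes
$\cO([\lambda]-[\lambda'])$. Our $m$ is an integral combination of elements of
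these two kinds. Finally, $H^*(U_A,\cO)$ is the colimit of the $H^*(Y,\cO(e))$ for
$e\geq 0$ supported in $A^\perp$, and these are given by \eqref{epos}.
\end{proof}

\noindent
{\em Proof of Theorem \ref{tcollapse}:}
For 1, we may assume $n=3$. The only possible differentials are those which start
in $H^0$, and $d_2:H^1\to H^3$.

Let $0\neq f\in H^0(Y,\cO(m))_w$. We show by induction on $w\geq 0$ that $f$ is a
permanent cycle. Suppose that $w>\mu_K$ for some $K=\Ker\lambda$. Then $f$ vanishes
on $Y_K$, by Lemma \ref{lvan}(a) for $K$. So $f=a_\lambda f'$ by \eqref{erestr},
and the induction applies to $f'$. Otherwise $w\leq\mu_K$ for all $K$ of rank $2$,
and also $w\leq\mu_G$. All targets of differentials on $f$ then vanish by
Lemma \ref{lvan}(d).

Next let $x\in H^1(Y,\cO(m))_w$, and suppose $d_2x\neq 0$. If $w<\mu_K$ for some
$K=\Ker\lambda$, consider the exact sequence
$$H^2(Y_K,\cO(m))_w\to H^3(Y,\cO(m))_{w-1}\xrightarrow{\ a_\lambda\ }
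H^3(Y,\cO(m+[\lambda]))_w.$$
Its first term vanishes by Lemma \ref{lvan}(d) for $K$. Hence
$d_2(a_\lambda x)=a_\lambda d_2x\neq 0$. Replacing $x$ by $a_\lambda x$ increases
$w-\mu_K$ by one, and leaves $w-\mu_{K'}$ unchanged for the other subgroups $K'$
of index $2$. After finitely many steps, $w\geq\mu_K$ for all $K$. Then $x=0$ by
Lemma \ref{lvan}(b), which is a contradiction.

For 2, let $J$ be the support of $m$, and omit the other factors of $\cP(m)$. The
group $\widehat G=(\Z/2)^J$, which we write multiplicatively with generators
$g_\lambda$, acts on $\cP(m)$. Its group algebra is $\F[x_\lambda]/(x_\lambda^2)$,
where $x_\lambda=1+g_\lambda$ acts as $\partial/\partial z_\lambda$. Let
$\mathfrak b$ be the ideal generated by the elements $1+g$, for $g$ in the image
of $G$. Let $\mathfrak a$ be the ideal generated by the elements
$\sum\lambda(g)x_\lambda$, $g\in G$. As complexes, $\cA(m)$ and $\gr\cA(m)$ are
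the annihilators in $\cP(m)$ of $\mathfrak b$ and $\mathfrak a$, respectively.

Choose a base point in each component of the graph. For each vertex $v$, choose a
path $\gamma_v\in\widehat G$ from a base point to $v$. For an edge $\lambda$ with
ends $v,v'$, put $u_\lambda=\gamma_v$. Then
$u_\lambda x_\lambda\equiv\gamma_v+\gamma_{v'}$ modulo $\mathfrak b$, and these
elements add up to zero around every cycle. So the automorphism
$\psi(x_\lambda)=u_\lambda x_\lambda$ of the group algebra maps $\mathfrak a$ into
$\mathfrak b$. The two ideals have the same dimension, so
$\psi(\mathfrak a)=\mathfrak b$.

Regard functions $f$ on $\widehat G$ as linear forms on the group algebra. Then
$x_\lambda(f\circ\psi)=(u_\lambda x_\lambda f)\circ\psi$. It follows that
$$f\tau^j\mapsto\big((u^jf)\circ\psi\big)\,\tau^j,\qquad
u^j=\prod u_\lambda^{j_\lambda},$$
is a chain automorphism of $\cP(m)$, which takes $\cA(m)$ onto $\gr\cA(m)$. Thus
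$E_2$ and $E_\infty$ have the same finite dimension. \qed

\section{Differentials of arbitrary length}\label{s6}

\begin{theorem}\label{tlong}
For every $r_0$, there are $n$ and $m$ such that \eqref{ess}, and hence the
isotropy spectral sequence, has a nonzero differential $d_r$ with $r\geq r_0$.
\end{theorem}

Let $Z\subseteq G$ be a subset containing $0$. Let $\cF$ be the poset of subgroups
contained in $Z$, and put
$$X=\bigcup_{A\in\cF}BA\subseteq BG,\qquad \cB=\hocolim_{A\in\cF}B(G/A),$$
where classifying spaces are given by the bar construction. We say that $m$ is
\emph{$w$-adapted} to $Z$ if $m|_A$ is a multiple of the trivial representation
for $A\in\cF$, and $\mu_A>w$ for $A\notin\cF$. Such $m$ exist for every $w$.
Indeed, the virtual representation with multiplicities
\begin{equation}\label{em}
m_\lambda=\nu\sum_{a\in Z}(-1)^{\lambda(a)},\qquad\lambda\in G^*,
\end{equation}
has character $\nu2^n$ on $Z$ and $0$ elsewhere. So its restrictions to members of
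$\cF$ are trivial, and
\begin{equation}\label{emu}
\mu_A=\nu2^n\,|A\smallsetminus Z|/|A|,
\end{equation}
which is at least $\nu$ for $A\notin\cF$.

\begin{lemma}\label{lfamily}
If $m$ is $w$-adapted to $Z$, then in weights $\leq w$, \eqref{ess} agrees with
the Bousfield--Kan spectral sequence \cite{bk}
\begin{equation}\label{ebk}
E_2^{i,j}={\lim_{A\in\cF}}^i\,\Sym^j(A^\perp)\Rightarrow H^{i+j}(\cB).
\end{equation}
\end{lemma}

\begin{proof}
Define $\cA_A$ in the same way as $\cA$, but with $T^+$ in place of $P(m_\lambda)$
for $\lambda\in A^\perp$. The projections $P(l)\to T^+$ make this a contravariant
functor from $\cF$ to filtered differential algebras under $\cA$. By
Lemma \ref{lkoszul}, $\gr\cA_A(m)$ computes $H^*(U_A,\cO(m))$. Let $\cL$ be the
homotopy limit, that is, the total complex of normalized cochains on the nerve of
$\cF$ with these coefficients. It has the Alexander--Whitney product.

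Since $U_A\cap U_{A'}=U_{A\cap A'}$, the complex $\gr\cL(m)$ computes
$H^*(U,\cO(m))$ for $U=\bigcup_{A\in\cF}U_A$. The complement of $U$ is the union
of the $V_A$ with $A\notin\cF$. By Lemma \ref{lvan}(c), the map
$W_w\cA(m)\to W_w\cL(m)$ is a filtered quasi-isomorphism.

By Lemma \ref{lvan}(e), $\gr\cL(m)$ is acyclic in negative weights. So the
trivializing section $t^m$ is the leading term of a cocycle in $W_0\cL(m)$.
Multiplication by this cocycle is a filtered quasi-isomorphism $\cL(0)\to\cL(m)$.

By Lemma \ref{lvan}(e) again, Lemma \ref{ldec} applies to $\cL(0)$, with $F$ the
filtration by degree in the nerve. Finally, $\cA_A(0)$ is naturally equivalent to
the invariants of the tensor product of the complexes $T^+$ over
$\lambda\in A^\perp\smallsetminus\{0\}$. This is the cellular cochain complex of
$\big(\prod S(\infty\lambda)\big)/G$. Since $G/A$ acts freely on the product, the
orbit space is a model of $B(G/A)$, natural in $A$.
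\end{proof}

Let $b$ be a bilinear form on $G$, and let $c:Z\to\F$ be a function. Call
$(Z,b,c)$ \emph{admissible} if
\begin{equation}\label{eadm}
c(a+a')=c(a)+c(a')+b(a,a')\qquad\text{whenever }a,\,a',\,a+a'\in Z.
\end{equation}
Let $\widetilde G$ be the central extension of $G$ by $\Z/2$ with cocycle $b$, and
put $s(a)=(a,c(a))$. Then \eqref{eadm} says that $s(a)s(a')=s(a+a')$. We say that
$u\in H^w(X)$ \emph{realizes} $c$ if, for each $0\neq a\in Z$, its restriction to
$H^w(B\langle a\rangle)=\F$ is $c(a)$.

\begin{proposition}\label{pobs}
Let $(Z,b,c)$ be admissible, let $w=2^{k+1}$ with $k\geq 0$, and let $m$ be
$w$-adapted to $Z$. Suppose that no class in $H^w(X)$ realizes $c$. Then
\eqref{ess} has a nonzero differential $d_r$ on $E_r^{1,w}$ for some $r\geq k+2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lfamily}, we may work in \eqref{ebk}. We identify $\Sym^2(G^*)$ with
the space of quadratic forms on $G$. For $A\in\cF$, choose a complement $A'$, and
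put
$$q_A(a+g)=c(a)+b(a,g),\qquad a\in A,\ g\in A'.$$
By \eqref{eadm}, this is a quadratic form, and
$$q_A(g+a)+q_A(g)=c(a)+b(a,g)\qquad\text{for all }a\in A,\ g\in G.$$
So for $A_0\subset A_1$, the form $q_{A_0}+q_{A_1}$ is invariant under translation
by $A_0$, and lies in $\Sym^2(A_0^\perp)$. Therefore
$$x_k(A_0\subset A_1)=(q_{A_0}+q_{A_1})^{2^k}$$
is a $d_1$-cycle in $E_1^{1,w}$.

We first show that $x_k$ survives to $E_{k+2}$. This is a simple case of the
behavior of Steenrod squares in spectral sequences \cite{singer}. Let $\cB_r$ be
the part of $\cB$ over the $r$-skeleton of the nerve. The cycle $x_0$ extends to a
class in $H^3(\cB_2,\cB_0)$. Suppose that $y\in H^{j+1}(\cB_r,\cB_0)$ with
$r\geq 2$. Its coboundary in $H^{j+2}(\cB_{r+1},\cB_r)$ is the $(r+1)$-fold
suspension of a class of degree $j+1-r<j$, and so is annihilated by $Sq^j$. Hence
$Sq^jy$ extends to $\cB_{r+1}$. On $\cB_1/\cB_0$, the operation $Sq^j$ squares each
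component. By induction, $x_k$ extends to $\cB_{k+2}$, as claimed.

Now suppose that $x_k$ is a permanent cycle. Write $\bar C$ for normalized bar
cochains of positive degree. Then there is a cocycle $\xi$ of total degree $w+1$ in
the homotopy limit of the $\bar C(G/A)$, whose component in nerve degree $0$
vanishes and whose component in nerve degree $1$ represents $x_k$. Regard all the
$\bar C(G/A)$ as subcomplexes of $\bar C(G)$, and put
$$\eta(A_0,\dots,A_s)=\xi(0,A_0,\dots,A_s).$$
The cocycle equation for $\xi$ says that the total differential of $\eta$ is $\xi$.
Restrict $\eta(A_0,\dots,A_s)$ to the subgroup $A_0$. Since $\bar C(G/A_0)$
restricts to zero there, we obtain a cocycle of degree $w$ in the homotopy limit of
the $\bar C(A)$.

This homotopy limit computes the reduced cohomology of $X$, because $\cF$ is closed
under intersections. Since $q_0=0$, the resulting class restricts on $BA$ to
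$(q_A|_A)^{2^k}=(c|_A)^{2^k}$. So it realizes $c$, contrary to the hypothesis.
\end{proof}

\noindent
{\em Proof of Theorem \ref{tlong}:}
Given $w=2^{k+1}$, we construct an admissible triple to which
Proposition \ref{pobs} applies.

Let $G_0=\F^{w+3}$ and $b_0(g,g')=g_1g_2'$. The corresponding central extension
$\Pi$ is the product of the dihedral group of order $8$ and $(\Z/2)^{w+1}$. Let
$R=\{a\in G_0\mid a_1=1,\ a_2=0\}$, an affine space of dimension $w+1$. The two
lifts of $a\in R$ are conjugate involutions in $\Pi$. So a class $u\in H^w(B\Pi)$
has the same restriction $u(a)\in\F$ to the subgroups they generate. All the lifts
$(a,0)$ lie in one elementary abelian subgroup. Hence $u(a)$ is a polynomial
function of degree $\leq w$ on $R$, and
\begin{equation}\label{esum}
\sum_{a\in R}u(a)=0.
\end{equation}
Choose $c:R\to\F$ with $\sum_{a\in R}c(a)=1$, and put $s(a)=(a,c(a))$.

For each $a\in R$, map a copy $M_a$ of $\mathbb{RP}^w$ to $B\Pi$ through
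$B\langle s(a)\rangle$, by the standard inclusion. Let $M$ be the barycentric
subdivision of a triangulated mapping cylinder of the map from $\coprod M_a$ to the
$(w+1)$-skeleton of $B\Pi$. Then $H^w(B\Pi)\cong H^w(M)$. Any set of pairwise
adjacent vertices of $M$ is a simplex, and any simplex with all its vertices in
$\bigcup M_a$ lies in a single $M_a$. Order the vertices. Represent the map
$M\to B\Pi$ by a cocycle $\gamma_{vv'}\in\Pi$ on oriented edges, which takes values
in $\langle s(a)\rangle$ on $M_a$. A bar will denote the image in the quotient by
the central $\Z/2$.

Let $G$ be the sum of $G_0$ and a vector space with basis $e_v$, indexed by the
vertices of $M$. Extend $b_0$ to $b$ by
$$b(e_v,e_{v'})=b_0(\bar\gamma_{vv'},\bar\gamma_{vv'})
\quad\text{for adjacent }v<v',$$
with all other new values on basis vectors zero. In $\widetilde G$, the elements
$\tilde e_v=(e_v,0)$ are involutions which commute with $\Pi$. By the choice of
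$b$, the elements $\theta_{vv'}=\tilde e_v\gamma_{vv'}\tilde e_{v'}$ are
involutions too, and $\theta_{vv'}\theta_{v'v''}=\theta_{vv''}$ on every triangle.

Thus, for a simplex $\sigma$, the $\theta_{vv'}$ with $v,v'\in\sigma$ generate an
elementary abelian group $I_\sigma$. For a simplex $\sigma$ of $M_a$, possibly
empty, $s(a)$ and the $\tilde e_v$ with $v\in\sigma$ generate an elementary abelian
group $I_{\sigma,a}\supseteq I_\sigma$. Each of these groups maps injectively to
$G$. Let $\widetilde Z$ be their union, and let $Z$ be its image in $G$.

The \emph{support} of an element is the set of $v$ for which its
$e_v$-coordinate is nonzero. An element of $\widetilde Z$ with nonempty support
$\sigma$ lies in $I_{\sigma,a}$ if $\sigma\subseteq M_a$, and in $I_\sigma$ if
$\sigma$ lies in no $M_a$. The elements with empty support are $1$ and the $s(a)$.
It follows that $\widetilde Z\to Z$ is bijective. Its inverse extends $s$, and
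thereby $c$, to $Z$.

To check \eqref{eadm}, take three nontrivial elements of $\widetilde Z$ whose
images add up to zero. It suffices to show that two of them lie in one of our
groups, for their product then lies in $\widetilde Z$ and must be the third. Let
$\sigma$ be the union of the three supports. Each vertex of $\sigma$ lies in
exactly two supports. So any two vertices of $\sigma$ are adjacent, and $\sigma$ is
a simplex. It is nonempty, because no three elements of $R$ add up to zero. If
$\sigma\subseteq M_a$, then at least two of the elements have nonempty support, and
these lie in $I_{\sigma,a}$. Otherwise at most one of the supports is contained in
$\bigcup M_a$, since the union of any two is $\sigma$. The other two elements then
lie in $I_\sigma$. So $(Z,b,c)$ is admissible.

The cocycle $\bar\theta$ defines a map $f:M\to X$. On $M_a$, it differs from
$\bar\gamma$ by the coboundary of $v\mapsto e_v$. The resulting homotopy takes
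$\sigma\times[0,1]$ into the classifying space of the image of $I_{\sigma,a}$, and
so stays in $X$. Hence $f|M_a$ is homotopic to the standard map to
$B\langle a\rangle$. If $u\in H^w(X)$ realized $c$, then $f^*u$ would restrict to
$c(a)$ on each $M_a$. But $f^*u$ comes from $B\Pi$, and this contradicts
\eqref{esum}. \qed

\section{Example: $n=8$}\label{s7}

The groups in the last proof are large. For $d_2$, a much smaller one will do. Let
$L=\F^3$. The nonzero elements of $L$ and $L^*$ are the points and lines of the
Fano plane, and its $21$ flags form the set
$$\Phi=\{(h,\xi)\in L\oplus L^*\mid h\neq 0,\ \xi\neq 0,\ \xi(h)=0\}.$$
Put $G=L\oplus L^*\oplus\F e\oplus\F e'$, and
$$Z=\{0\}\cup\Phi\cup\big(e+(\Phi\cup L)\big)\cup\big(e'+(\Phi\cup L^*)\big).$$
This set has $80$ elements. Let $\alpha\in RO(G)$ have character $256$ on $Z$ and
$0$ elsewhere, and let $m$ be its part without trivial summands. Thus $m$ is given
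by \eqref{em} with $\nu=1$.

\begin{theorem}\label{teight}
For this $m$, the differential
$$d_2:H^1(Y,\cO(m))_2\to H^3(Y,\cO(m))_1$$
is nonzero. The dimension of $\pi^G_{253}(S^\alpha\wedge H\Z/2)$ is strictly
smaller than that of the $E^2$-term of the isotropy spectral sequence in the same
degree. The isotropy spectral sequence fails to collapse to $E^2$ for every
$n\geq 8$.
\end{theorem}

\begin{proof}
By \eqref{emu}, $\mu_A\geq 4$ for $A\notin\cF$: this is clear for $|A|\leq 64$, and
for larger $A$ we use $|Z|=80$. So $m$ is $2$-adapted. Let $b$ be the pullback to
$G$ of the form
$$b((h,\xi),(h',\xi'))=\xi'(h).$$
Let $c(a)=1$ exactly when the projection of $a$ to $L\oplus L^*$ lies in $\Phi$.

We check \eqref{eadm}. We have $b(a,a)=0$ on $Z$, so only triples of nonzero
elements with sum zero matter, and their order is immaterial. One of the three lies
in $\Phi$. The projections $v,v'$ of the other two lie both in $\Phi\cup L$ or both
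in $\Phi\cup L^*$. By symmetry, assume the former. They do not both lie in $L$,
since $v+v'\in\Phi$.

If $v=(h,0)$ and $v'=(h',\xi')\in\Phi$, then the values of $c$ add up to $0$, and
$\xi'(h)=\xi'(h+h')+\xi'(h')=0$. If $v=(h,\xi)$ and $v'=(h',\xi')$ both lie in
$\Phi$, the values of $c$ add up to $1$. In this case $h\neq h'$, $\xi\neq\xi'$ and
$\xi'(h)=\xi(h')$. The last value is $1$, because two lines do not have two points
in common. So $(Z,b,c)$ is admissible.

Suppose that $c$ is realized by a normalized $2$-cocycle $\beta$ on $X$, so that
$\beta(a,a)=c(a)$. For each of the $28$ pairs $(h,\xi)$ with $\xi(h)=1$, let
$\ell(h,\xi)$ consist of the three flags whose point lies on $\xi$ and whose line
passes through $h$. Together with $0$, they form a member of $\cF$, on which
$\beta$ defines the quaternion group. For distinct $a,a'\in\ell(h,\xi)$ we
therefore have
$$\beta(a,a')+\beta(a',a)=1,\qquad\beta(a,a')=\beta(a',a+a').$$
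In other words, $\beta$ is a cyclic order on $\ell(h,\xi)$.

The two projections identify $\ell(h,\xi)$ with the three points of $\xi$, and with
the pencil of three lines through $h$. Choose a cyclic order on every line and on
every pencil. We claim that for fixed $h$, an even number of the four orders on the
$\ell(h,\xi)$ disagree with the order of the pencil.

To see this, consider the subgroup $\{(h',\det(h,h',-))\mid h'\in L\}$ of
$L\oplus L^*$. It consists of $0$, $p=(h,0)$ and six flags. Its four subgroups of
rank $2$ not containing $p$ are spanned by the $\ell(h,\xi)$. Choose a basis
$a_1,a_2,a_3$ with $a_1+a_3=p$, and consider the five elements
$$0,\quad a_1,\quad a_1+a_2,\quad a_1+a_2+a_3,\quad e.$$
For any four of them which include $e$, the differences span a member of $\cF$. So
the cochain $(v,v',v'')\mapsto\beta(v+v',v'+v'')$ satisfies the cocycle identity on
these four tetrahedra. Adding the four identities gives the identity on the fifth:
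$$\beta(a_1,a_2)+\beta(a_2,a_3)+\beta(a_1+a_2,a_3)+\beta(a_1,a_2+a_3)=0.$$
The four terms belong to the four different $\ell(h,\xi)$. In the pencil, $a_1$ and
$a_3$ have the same image. So the first two pairs of arguments become opposite to
each other, and so do the last two. The same sum for the order of the pencil is
therefore $1+1=0$. This proves the claim.

The same argument with $e'$ shows that for fixed $\xi$, an even number of the four
orders disagree with the order of the line $\xi$. Add all $14$ congruences. We find
that, among the $28$ pairs $(h,\xi)$, the bijection from the line $\xi$ to the
pencil at $h$ reverses the chosen orders an even number of times.

Now label the points by $\Z/7$, with ordered lines $\xi_j=(j+1,j+2,j+4)$ and
ordered pencils $(\xi_{h-1},\xi_{h-2},\xi_{h-4})$. The pencil at $0$ is
$(\xi_6,\xi_5,\xi_3)$, and joining to $0$ gives
\begin{align*}
\xi_0=(1,2,4)&\mapsto(\xi_6,\xi_5,\xi_3),&
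\xi_1=(2,3,5)&\mapsto(\xi_5,\xi_6,\xi_3),\\
\xi_2=(3,4,6)&\mapsto(\xi_6,\xi_3,\xi_5),&
\xi_4=(5,6,1)&\mapsto(\xi_3,\xi_5,\xi_6).
\end{align*}
Three of these reverse the order. By translation invariance, there are $21$
reversals in all. This is a contradiction, so no class in $H^2(X)$ realizes $c$.

By Proposition \ref{pobs} with $k=0$, there is a nonzero differential starting in
$E^{1,2}$. It is $d_2$, since \eqref{ebk} vanishes in negative weights and
$E_2^{4,0}=\lim^4\F=0$. Theorem \ref{tcomp} gives the second assertion, because
$\cH^3(m)=\pi^G_{253}(S^\alpha\wedge H\Z/2)$. For $n>8$, pull $m$ back along a
surjection $\F^n\to G$.
\end{proof}

\noindent
{\bf Remark:} The proof of \cite[Theorem 7]{hk} ends by comparing two auxiliary
spectral sequences, one converging to the $E^2$-term and one to the homotopy
groups. The first collapses because it lies in a single complementary degree, once
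the topological degree is disregarded. This reason does not carry over to the
second, whose higher differentials are not excluded. By
Theorems \ref{tss} and \ref{tcomp}, what holds for every $n$ is the inequality
$$\dim\cH^q(m)\leq\sum_i\dim H^i(Y,\cO(m))_{q-i}.$$
The least $n$ for which it can be strict lies between $4$ and $8$, and we have not
determined it. We also do not know whether, for $n=3$, the ring $\cH$ is isomorphic
to its associated graded ring.

\end{document}
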